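\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BH}{B_{\mathbb{K},m}^{\mathrm{mult}}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}
\title[Upper bounds for the Hardy--Littlewood constants]{A short proof of the upper bounds for the constants of the Hardy--Littlewood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Pellegrino and Silva bounded the constants of the Hardy--Littlewood inequality for $m$-linear forms on $\ell_p$ spaces in terms of the Bohnenblust--Hille constants. We derive their bound, for real and complex scalars and all $2m\le p\le\infty$, from one pointwise identity and H\"older's inequality.
\end{abstract}
\maketitle

\section{Introduction}

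Throughout, $\K$ is the real or the complex field and $m\ge2$ is an integer. For an $m$-linear form $T$ on $\K^n$ and $\jj=(j_1,\dots,j_m)\in\{1,\dots,n\}^m$, write $T_\jj=T(e_{j_1},\dots,e_{j_m})$. When $2m\le p\le\infty$, the Hardy--Littlewood inequality (see \cite{hl,pra}) provides a constant $C_{m,p}^{\K}$, independent of $n$, such that every $m$-linear form $T:\ell_p^n\times\dots\times\ell_p^n\to\K$ satisfies
\begin{equation}\label{HL}
\Big(\sum_\jj|T_\jj|^s\Big)^{1/s}\le C_{m,p}^{\K}\|T\|,\qquad s=\frac{2mp}{mp+p-2m}.
\end{equation}
At $p=\infty$ this is the Bohnenblust--Hille inequality \cite{bh}: for all $n$ and all $m$-linear forms $U:\ell_\infty^n\times\dots\times\ell_\infty^n\to\K$,
\begin{equation}\label{BH}
\Big(\sum_\jj|U_\jj|^r\Big)^{1/r}\le\BH\|U\|,\qquad r=\frac{2m}{m+1}.
\end{equation}
We take $\BH$ to be the least constant in \eqref{BH}.

Ara\'ujo, Pellegrino and Silva \cite{aps} estimated $C_{m,p}^{\K}$ in terms of $\BH$ (Theorem \ref{main} below). They first obtain a mixed-norm inequality on $\ell_\infty$ by interpolation, as in \cite{abps}. They then replace $\ell_\infty$ by $\ell_p$ one variable at a time, carrying $m$ mixed-norm estimates through an induction with two cases. The same scheme is used in \cite{ap}.

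The work closest to this note is that of Pellegrino and Teixeira \cite{pt} on the polynomial Hardy--Littlewood constants. They rescale all variables at once by a marginal of the distribution defined by the coefficients. Using Jensen's inequality and conditional distributions, they bound two norms of the rescaled polynomial from below in terms of Shannon entropies, and they combine the bounds so that the entropies cancel \cite[Lemma 3.2]{pt}. Their lemma is stated for polynomials, but if it is applied to $T$ as a polynomial in $mn$ variables and combined with \eqref{BH} and \eqref{mixed} below, it also yields Theorem \ref{main}.

The rescaling used here is the multilinear form of theirs, and the idea of combining \eqref{BH} with \eqref{mixed} comes from \cite{aps}. What we add is that the cancellation can be made exact at each single index $\jj$, with no averaging. This is the identity \eqref{identity}. It removes the entropy estimates of \cite{pt} as well as the mixed-norm interpolation and the induction of \cite{aps}, and we use no lemma from either paper. The statement to be proved is the following.

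\begin{theorem}[{\cite[Theorem 1.1]{aps}}]\label{main}
For $m\ge2$ and $2m\le p\le\infty$, inequality \eqref{HL} holds for all $n$ and all $T$ with
\[
C_{m,p}^{\K}\le\sigma_{\K}^{\frac{2m(m-1)}{p}}\big(\BH\big)^{\frac{p-2m}{p}},
\qquad\text{where}\quad\sigma_{\mathbb R}=\sqrt2,\quad\sigma_{\mathbb C}=\frac{2}{\sqrt\pi}.
\]
\end{theorem}

\section{The proof}

Write $\sigma=\sigma_\K$. Let $\xi\in\K^n$ have independent coordinates, each uniformly distributed on $\{z\in\K:|z|=1\}$. The Khinchin inequality with its best constant (Szarek \cite{sz} for $\mathbb R$, Sawa \cite{sawa} for $\mathbb C$) states that
\[
\Big(\sum_i|c_i|^2\Big)^{1/2}\le\sigma\,\E\Big|\sum_ic_i\xi_i\Big|\qquad(c\in\K^n).
\]
We need only its classical consequence, the mixed Littlewood inequality: for every $m$-linear form $U$ on $\ell_\infty^n$ and $k=1,\dots,m$,
\begin{equation}\label{mixed}
\sum_{i=1}^n\Big(\sum_{\jj:\,j_k=i}|U_\jj|^2\Big)^{1/2}\le\sigma^{m-1}\|U\|.
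\end{equation}
Here is the standard derivation. Let $\xi^1,\xi^2,\dots$ be independent copies of $\xi$. Every $d$-linear form $V$ satisfies $(\sum_\jj|V_\jj|^2)^{1/2}\le\sigma^d\,\E|V(\xi^1,\dots,\xi^d)|$. Indeed, $d=1$ is the Khinchin inequality, and one passes from $d-1$ to $d$ by the Minkowski and Khinchin inequalities:
\[
\Big(\sum_i\big(\E|V(e_i,\xi^2,\dots,\xi^d)|\big)^2\Big)^{1/2}
\le\E\Big(\sum_i|V(e_i,\xi^2,\dots,\xi^d)|^2\Big)^{1/2}
\le\sigma\,\E|V(\xi^1,\dots,\xi^d)|.
\]
So for $k=1$ the left side of \eqref{mixed} is at most $\sigma^{m-1}\E\sum_i|U(e_i,\xi^2,\dots,\xi^m)|$. The last sum is the norm of the functional $U(\,\cdot\,,\xi^2,\dots,\xi^m)$ on $\ell_\infty^n$, which is at most $\|U\|$. The other values of $k$ follow by permuting the variables.

\begin{proof}[Proof of Theorem \ref{main}]
The case $p=\infty$ is \eqref{BH}, so let $p<\infty$. Put $\theta=2m/p\in(0,1]$ and note that
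\begin{equation}\label{exponents}
\frac1s=\frac{1-\theta}{r}+\frac\theta2.
\end{equation}
By homogeneity we may assume that $\sum_\jj|T_\jj|^s=1$. Consider the probability distribution $\mu$ and its marginals $\mu_1,\dots,\mu_m$ given by
\[
\mu(\jj)=|T_\jj|^s,\qquad\mu_k(i)=\sum_{\jj:\,j_k=i}\mu(\jj).
\]
The diagonal map $D_kz=(\mu_k(i)^{1/p}z_i)_{i=1}^n$ is a contraction from $\ell_\infty^n$ to $\ell_p^n$, since $\sum_i\mu_k(i)=1$. Hence the form $U=T\circ(D_1,\dots,D_m)$ on $\ell_\infty^n$ satisfies
\[
\|U\|\le\|T\|,\qquad U_\jj=T_\jj\prod_{k=1}^m\mu_k(j_k)^{1/p}.
\]
From now on $\jj$ runs over the support of $\mu$, where all $\mu_k(j_k)$ are positive. Define
\[
f_0(\jj)=|U_\jj|\,\mu(\jj)^{1-1/r},\qquad
f_k(\jj)=|U_\jj|\Big(\frac{\mu(\jj)}{\mu_k(j_k)}\Big)^{1/2}\quad(1\le k\le m).
\]
Since $\mu$ sums to $1$, H\"older's inequality and \eqref{BH} give
\begin{equation}\label{f0}
\sum_\jj f_0(\jj)\le\Big(\sum_\jj|U_\jj|^r\Big)^{1/r}\le\BH\|T\|.
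\end{equation}
Since $\mu(\jj)/\mu_k(i)$ sums to $1$ on each nonempty slice $\{j_k=i\}$ of the support, the Cauchy--Schwarz inequality and \eqref{mixed} give
\begin{equation}\label{fk}
\sum_\jj f_k(\jj)\le\sum_{i=1}^n\Big(\sum_{\jj:\,j_k=i}|U_\jj|^2\Big)^{1/2}\le\sigma^{m-1}\|T\|.
\end{equation}
Now take the geometric mean of $f_0,f_1,\dots,f_m$ with weights $1-\theta,2/p,\dots,2/p$, which add up to $1$. By \eqref{exponents} the exponent of $\mu$ is $1-1/s$, and the marginals cancel those contained in $U_\jj$:
\begin{equation}\label{identity}
f_0(\jj)^{1-\theta}\prod_{k=1}^mf_k(\jj)^{2/p}
=|U_\jj|\,\mu(\jj)^{1-1/s}\prod_{k=1}^m\mu_k(j_k)^{-1/p}
=|T_\jj|\,\mu(\jj)^{1-1/s}=\mu(\jj).
\end{equation}
Summing over $\jj$ and using H\"older's inequality, \eqref{f0} and \eqref{fk}, we obtain
\[
1\le\Big(\sum_\jj f_0(\jj)\Big)^{1-\theta}\prod_{k=1}^m\Big(\sum_\jj f_k(\jj)\Big)^{2/p}
\le\big(\BH\big)^{1-\theta}\sigma^{(m-1)\theta}\,\|T\|.
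\]
As $\theta=2m/p$, this is the required estimate.
\end{proof}

\begin{remark}
Inequality \eqref{BH} enters only as the definition of the constant in the statement, and the same argument shows that this constant is finite. Take $p=\infty$, $s=r$ and $U=T$, and let $g(\jj)=\prod_k\mu_k(j_k)$. Then $\sum_\jj g(\jj)\le1$ and $gf_1^2\cdots f_m^2=\mu^{2m+1}$. Taking $(2m+1)$-th roots and summing, H\"older's inequality and \eqref{fk} give $1\le\sigma^{m-1}\|T\|$. Thus $\BH\le\sigma^{m-1}$.
\end{remark}

\section{Constants with sublinear growth}

Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{bps} proved that $B_{\mathbb R,m}^{\mathrm{mult}}\le\kappa m^{0.37}$ and $B_{\mathbb C,m}^{\mathrm{mult}}\le\kappa m^{0.22}$ for an absolute constant $\kappa$. For $p\ge m^2$ we have $2m(m-1)/p\le2$. Since $\BH\ge1$, Theorem \ref{main} gives the growth estimate of \cite{aps}:
\[
C_{m,p}^{\mathbb R}\le2\kappa\,m^{0.37},\qquad
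C_{m,p}^{\mathbb C}\le\frac{4\kappa}{\pi}\,m^{0.22}\qquad(p\ge m^2).
\]

The proof also applies when the spaces are different. Let $T$ be an $m$-linear form on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$, suppose that $\theta=2\sum_k1/p_k\le1$, and put $s=2m/(m+1-\theta)$, so that \eqref{exponents} still holds. Use the entries $\mu_k(i)^{1/p_k}$ in $D_k$, with $D_k$ the identity if $p_k=\infty$, and give $f_k$ the weight $2/p_k$. Then \eqref{f0} and \eqref{fk} are unchanged, and \eqref{identity} becomes $f_0^{1-\theta}\prod_kf_k^{2/p_k}=\mu$. Therefore
\[
\Big(\sum_\jj|T_\jj|^s\Big)^{1/s}\le\sigma^{(m-1)\theta}\big(\BH\big)^{1-\theta}\|T\|,
\]
and the same sublinear bounds hold whenever $\sum_k1/p_k\le1/m$.

\end{document}
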